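\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\Qbar{\overline{\mathbb Q}}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Sel{Sel}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\wt{wt}

\title{Clean Pairs of Elliptic Curves of Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

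\begin{document}

\begin{abstract}
Two elliptic curves over a number field form a clean pair if the natural map $\CH^1(E_1)_0\otimes\CH^1(E_2)_0\to\CH^2(E_1\times E_2)$ has finite image. The conjectures of Bloch and Beilinson imply that every pair is clean. We show that any two elliptic curves whose $j$-invariants are non-integral at the places above $2$ have twists, over a suitable number field, that form a clean pair of any prescribed positive ranks. We also construct, over every number field, infinite sets of pairwise clean, pairwise non-isogenous curves of rank $1$ and of rank $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E_1$ and $E_2$ be elliptic curves over a field $k$. Points $P_1\in E_1(k)$ and $P_2\in E_2(k)$ determine a class
\[\{P_1,P_2\}:=[(P_1,P_2)]-[(P_1,O)]-[(O,P_2)]+[(O,O)]\in\CH^2(E_1\times E_2).\]
This symbol is the exterior product of $[P_1]-[O]$ and $[P_2]-[O]$, so it is bilinear. It lies in the kernel of the Albanese map, which Bloch~\cite{bloch} and Beilinson~\cite{beilinson} conjecture to be torsion when $k$ is a number field. The following terminology is due to Love~\cite{love}.

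\begin{defn}
The curves $E_1$ and $E_2$ form a \emph{clean pair} if the symbols $\{P_1,P_2\}$ with $P_i\in E_i(k)$ generate a finite group.
\end{defn}

The main theorem of~\cite{love} gives a two-parameter family $E_{s,t}$ in which, away from a proper closed subset, two curves of rank $1$ with the same value of $s$ form a clean pair. Later computations of Gazaki and Love~\cite{GL1,GL2} found clean pairs of ranks up to $3$. We produce clean pairs of all ranks, and we can prescribe the $j$-invariants.

\begin{thm}\label{main}
Let $E_1,\ldots,E_g$ be elliptic curves over a number field, and assume that each $j(E_m)$ is non-integral at every place above $2$. Let $r_1,\ldots,r_g$ be positive integers. Then there are a finite extension $L$ of that field and quadratic twists $A_m$ of $E_m$ over $L$ such that $\rank A_m(L)=r_m$ for all $m$, and $A_m,A_{m'}$ form a clean pair over $L$ for all $m,m'$, equal or not.
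\end{thm}

The hypothesis holds for every curve over $\QQ$ with multiplicative reduction at $2$. It also holds for curves with $j$-invariants $\frac12$ and $\frac16$. These two are not isogenous over $\Qbar$, because only one has potentially good reduction at $3$.

\begin{cor}
For all $r_1,r_2\geq1$ there is a clean pair of elliptic curves over a number field that have ranks $r_1$ and $r_2$ and are not isogenous over $\Qbar$.
\end{cor}

The proof of Theorem~\ref{main} occupies Sections~\ref{sec:equiv}--\ref{sec:ranks}. Its geometric part requires no hypothesis on the curves, and gives the following.

\begin{thm}\label{infrank}
Let $E_1,E_2$ be any elliptic curves over $\Qbar$, and let $P\in E_1(\Qbar)$. There are subgroups $\Gamma_i\subseteq E_i(\Qbar)$ of infinite rank, with $P\in\Gamma_1$, such that $\{P_1,P_2\}$ is torsion for all $P_1\in\Gamma_1$ and $P_2\in\Gamma_2$.
\end{thm}

Over a fixed number field, Love obtains infinitely many clean pairs only under an unproved hypothesis on the ranks in his family. In Section~\ref{sec:inf} we use other families, together with a descent theorem of Zywina~\cite{zywina}, to obtain unconditional statements.

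\begin{thm}\label{fixed}
Let $k$ be a number field.
\begin{enumerate}
\item[(a)] Every rank $1$ elliptic curve over $k$ with a rational point of order $2$ belongs to an infinite set of rank $1$ curves over $k$, no two isogenous over $\overline k$, any two of which form a clean pair.
\item[(b)] There is an infinite set of rank $2$ elliptic curves over $k$, no two isogenous over $\overline k$, any two of which form a clean pair.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not prove that every pair over a number field is clean. In Theorem~\ref{main} the field $L$ and the twists come out of the construction and cannot be specified in advance. Remark~\ref{rmk:parity} explains why the construction needs some hypothesis on the $j$-invariants.
\end{rmk}

\section{Context}

Cleanness of $E_1,E_2$ over every finite extension of $k$ is equivalent to the Albanese kernel of $E_1\times E_2$ being torsion over every such extension. This is not known for any pair. The first non-isogenous clean pairs of positive rank were found by Prasanna and Srinivas using Heegner points; see the account in~\cite{GL1}. Love~\cite{love} introduced the use of rational curves in the Kummer surface. Gazaki and Love~\cite{GL1} used genus $2$ curves mapping to both factors, and a computer search, to verify several thousand pairs. In~\cite{GL2} they added hyperelliptic curves of higher genus, including ones obtained by passing to isogenous elliptic curves. To our knowledge, no earlier construction gives clean pairs of unbounded ranks.

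A clean pair of ranks $r_1,r_2$ requires $r_1r_2$ independent relations, and a proof that neither curve has further points. For the relations we use the genus $2$ curves of~\cite{GL1} and isogenies as in~\cite{GL2}. The point is that the relations can be arranged to depend on one parameter $u$, however large the ranks are (Section~\ref{sec:equiv}). The points involved are defined over a multiquadratic extension of $\QQ(u)$ with constants adjoined. We must therefore find a value of $u$ at which exponentially many quadratic twists all have the smallest possible rank.

Controlling a Selmer group by auxiliary primes and prime values of polynomials goes back to Swinnerton-Dyer; see~\cite{CSS}. Koymans and Pagano~\cite{KP} and Zywina~\cite{zywina} compute ranks unconditionally in this way, using a theorem of Kai~\cite{kai}, and we follow them. Our use of quadratic forms is as in~\cite{PR}. Two further ingredients are needed. Proposition~\ref{prescribe} controls all the twists independently of one another. Also, some twists have a nontrivial $2$-Selmer class for every $u$, and we rule these classes out by a higher descent (Lemma~\ref{split} and Section~\ref{sec:higher}).

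\section{Rational Equivalences from Legendre Curves}\label{sec:equiv}

For isogenies $\phi_1,\phi_2$ we have $(\phi_1\times\phi_2)_*\{P_1,P_2\}=\{\phi_1P_1,\phi_2P_2\}$. The kernel of base change to $\overline k$ on a Chow group is torsion. Hence a pair over a number field is clean as soon as the symbols of two finite-index subgroups become torsion over $\Qbar$.

For $\lambda\neq0,1$, let $C_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$. The next lemma is a case of the hyperelliptic criterion of~\cite{GL1}.

\begin{lem}\label{samex}
If $P\in C_\lambda(\Qbar)$ and $P'\in C_{\lambda'}(\Qbar)$ have the same $x$-coordinate, then $4\{P,P'\}=0$.
\end{lem}

\begin{proof}
Let $H$ be the normalization of the fiber product of $C_\lambda$ and $C_{\lambda'}$ over the $x$-line. Its quotient by simultaneous negation is the curve $z^2=(x-\lambda)/(x-\lambda')$. This is rational, or a union of two rational curves if $\lambda=\lambda'$. Comparing a fiber of the quotient map with a fiber over $x=\infty$ gives
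\[[(P,P')]+[(-P,-P')]=2[(O,O)].\]
The same holds with $-P'$ in place of $P'$. The difference of the two relations is $\{2P,2P'\}=0$.
\end{proof}

Fix $u\in\Qbar\setminus\{0,1\}$. For an elliptic curve $E$ over $\Qbar$, consider the points $\phi(P)$, where $\phi:C_\lambda\to E$ is any isogeny from any Legendre curve and $x(P)=u$. Let $\Gamma_u(E)$ be the group of points having a nonzero multiple in the group that these generate. Lemma~\ref{samex} and bilinearity give the following.

\begin{prop}\label{gamma}
For all $E_1,E_2$, all $P_1\in\Gamma_u(E_1)$ and all $P_2\in\Gamma_u(E_2)$, the symbol $\{P_1,P_2\}$ is torsion.
\end{prop}

On the generic Legendre curve, a point with $x=u$ has infinite order. Indeed, its field of definition is ramified at $\lambda=u$, which is a place of good reduction.

\begin{proof}[Proof of Theorem~\ref{infrank}]
Every point of $E_1$ lies in some $\Gamma_u(E_1)$, so it suffices to show that $\Gamma_u(E)$ always has infinite rank. A theorem of Dill~\cite[Theorem 1.3]{dill} says the following about a curve in a non-isotrivial elliptic scheme over a curve, all defined over $\Qbar$. If infinitely many of its points are sent by isogenies into a fixed finite-rank subgroup of $E(\Qbar)$, then it lies in a fiber or is generically torsion. The curve $x=u$ in the Legendre family does neither, and infinitely many $C_\lambda$ are isogenous to $E$.
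\end{proof}

\section{Parametrization}\label{sec:param}

In this section we choose the Legendre curves to be used in Theorem~\ref{main}. We call a subgroup of order $2$ a \emph{line}.

\subsection{Tate lines}
Let $\Omega$ be the set of embeddings $w:\Qbar\to\Qbar_2$, with its Galois-invariant probability measure. Normalize $\ord$ on $\Qbar_2$ by $\ord2=1$. Let $E$ be an elliptic curve whose $j$-invariant is non-integral under every $w$. For each $w$ it has a Tate uniformization $\Qbar_2^\times/q^\ZZ$; see~\cite[Chapter V]{silverman}. Let $\tau_w(E)\subseteq E[2^\infty]$ be the image of the $2$-power roots of unity, and let $\mu_w(E)=\tau_w(E)[2]$ be the \emph{Tate line}.

The \emph{weight} $\wt(\mu)$ of a line $\mu\subseteq E[2]$ is the measure of the open set of $w$ with $\mu_w(E)=\mu$. If $E[2]$ is rational over a number field $k$, then
\begin{equation}\label{weight}
[k:\QQ]\wt(\mu)=\sum_{v\mid2,\ \mu_v=\mu}[k_v:\QQ_2].
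\end{equation}

For an isogeny $\phi:E\to E'$ of degree $2$, call $\phi(E[2])$ the \emph{return line}. We have $\phi(\tau_w(E))=\tau_w(E')$. If $\ker\phi=\mu_w(E)$, then $\ord q$ is doubled and $\mu_w(E')$ is not the return line. Otherwise $\ord q$ is halved and $\mu_w(E')$ is the return line.

\begin{lem}\label{balanced}
The fibers of $w\mapsto\tau_w(E)$ have measure zero, and $E$ is isogenous to a curve whose three weights lie in $(0,\frac12]$.
\end{lem}

\begin{proof}
The curve $E$ has no complex multiplication, so its $2$-adic Galois image is open in $\mathrm{GL}_2(\ZZ_2)$ by Serre's theorem~\cite{serre}. The stabilizer of each $\tau_w(E)$ therefore has infinite index, which proves the first claim.

If the weights of $E$ are not as required, divide by a line of weight at least $\frac12$. On the quotient, the return line has weight at most $\frac12$. So if the weights are still not as required, some line other than the return line has weight at least $\frac12$, and we divide by it. If this never stops, we get an increasing chain of cyclic subgroups $Z_n\subseteq E$ of order $2^n$ such that $\{w:Z_n\subseteq\tau_w(E)\}$ has measure at least $\frac12$ for all $n$. This contradicts the first claim.
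\end{proof}

Theorem~\ref{main} is unchanged if we enlarge the ground field or replace the curves by isogenous ones. We therefore assume that all weights of all the $E_m$ lie in $(0,\frac12]$.

\subsection{The parameters $\lambda_i$}
Let $B=B_1\sqcup\cdots\sqcup B_g$ be an index set, disjoint from $\{0,1,\infty\}$, with $|B_m|=r_m$. Choose a finite set $\Omega_0\subseteq\Omega$ such that every line in every $E_m[2]$ is the Tate line for some $w\in\Omega_0$. Fix $w_*\in\Omega_0$.

By Lemma~\ref{balanced} we can choose further embeddings $w_i$, for $i\in B$, with the following properties. Put $\Omega_1=\Omega_0\cup\{w_i:i\in B\}$. Then for all $i$ and $m$,
\[\mu_{w_i}(E_m)=\mu_{w_*}(E_m),\qquad \tau_{w_i}(E_m)\neq\tau_w(E_m)\quad\text{for }w\in\Omega_1\setminus\{w_i\}.\]

For $i\in B_m$, consider the quotient of $E_m$ by $\tau_{w_i}(E_m)[2^{n_i}]$, where $n_i$ is large. At every $w\in\Omega_1\setminus\{w_i\}$, its Tate line is the return line of the last step, and $\ord q\to0$ as $n_i\to\infty$. At $w_i$ its Tate line is a different line. Write this quotient as $C_{\lambda_i}$, in such a way that $(\lambda_i,0)$ spans the return line and $(1,0)$ spans the Tate line at $w_i$.

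On a Tate curve, the $x$-coordinate of $-1$ differs from those of $\pm q^{1/2}$ by elements of order $-2$. The latter two differ by an element of order $2+\frac12\ord q$. So for $C_\lambda$ we have $\ord\lambda=-4-\frac12\ord q$ if the Tate line is spanned by $(\lambda,0)$, and $\ord\lambda=4+\frac12\ord q$ if it is spanned by $(1,0)$. Choosing the $n_i$ one after another, we can arrange that:
\begin{itemize}
\item $\ord w_i(\lambda_i)>4$ for each $i\in B$;
\item for each $w\in\Omega_1$, the numbers $-\ord w(\lambda_i)$ with $w_i\neq w$ are distinct and lie in the open interval $(4,5)$.
\end{itemize}

Put $\cN=\{0,1,\infty\}\cup B$, with $\lambda_0=0$ and $\lambda_1=1$. For a subset $K\subseteq\cN$ of even size, let
\[d_K(x)=\prod_{j\in K\setminus\{\infty\}}(x-\lambda_j).\]
Call $I\subseteq\cN$ \emph{admissible} if it contains $\{0,1,\infty\}$ and $|I\cap B_m|$ is odd for exactly one $m$. In that case $|I|$ is even, and we write $E_I=E_m$ and $I'=I\cap B$.

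Let $k_0$ be a number field over which the $E_m$, the $\lambda_i$ and all the isogenies above are defined. We require that every difference $\lambda_i-\lambda_j$ be a square in $k_0$, so that $\sqrt{-1}\in k_0$, and that each $E_m$ be a split Tate curve at every place above $2$.

\begin{lem}\label{localpts}
Let $w\in\Omega_1$, let $F_0$ be a finite extension of $\QQ_2$ containing $w(k_0)$, and let $F/F_0$ be a ramified quadratic extension with uniformizer $\varpi$. Let $K\subseteq\cN$ have even size.
\begin{enumerate}
\item[(a)] Put $Z=\{0,1\}$ if $w\in\Omega_0$, and $Z=\{0,1,i\}$ if $w=w_i$. If $d_K(1/(8\varpi))$ is a square in $F$, then $K\subseteq Z$.
\item[(b)] If $w=w_i$ and $d_K(\varpi)$ is a square in $F$, then $|K\cap\{0,i\}|$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
Elements of $F_0$ have even valuation in $F$. So in (b), the factors $\varpi-\lambda_j$ of odd valuation are exactly those with $j\in\{0,i\}$.

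For (a), put $u=1/(8\varpi)$. If $j\in Z$, then $\ord(\lambda_j/u)>2$, so $u-\lambda_j$ is $u$ times a square. As $u$ has odd valuation, and the remaining factors have even valuation, $|K\cap Z|$ is even. If $j\in B\setminus Z$, then $u-\lambda_j$ is $1-u/\lambda_j$ times a square. The elements $u/\lambda_j$ have distinct odd valuations, with $0<\ord(u/\lambda_j)<2$. A nonempty product of the units $1-u/\lambda_j$ is thus of the form $1+z$, where $z$ has odd valuation and $0<\ord z<2$. Such a unit is not a square. Hence $K\subseteq Z\cup\{\infty\}$, and $\infty\notin K$ by parity.
\end{proof}

\subsection{Split characters}
For admissible $I$, let $H_I$ be the curve $y^2=d_I(x)$. Embed it in its Jacobian $J_I$ by its point at infinity. If $J_I[2^s]$ is rational over a field $F$, a point $h\in H_I(F)$ has a Kummer class $\kappa(h):\Gal(\overline F/F)\to J_I[2^s]$.

We say that a homomorphism $\chi:J_I[2^s]\to\ZZ/2^s$ is \emph{split at $w$} if there is a finite extension $F_0/\QQ_2$ such that $\chi\circ\kappa(h)=0$ for all finite $F/F_0$ and all $h\in H_I(F)$. Here $H_I$ is viewed over $F$ by means of $w$. If $\chi$ is split, so are its reductions modulo smaller powers of $2$. Moreover $2^{s-1}\chi$ is split if and only if $\chi\bmod2$ is.

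The characters of $J_I[2]$ are the $\chi_K$, indexed by the even subsets $K\subseteq I$ modulo complementation. At a point $h=(u,y)$ with $y\ne0$, the class $\chi_K\circ\kappa(h)$ is $d_K(u)$ modulo squares. Let $\pi_w:T_2E_I\to\ZZ_2$ be a surjection whose kernel is the Tate module of $\tau_w(E_I)$. We use the same name for its reductions.

\begin{lem}\label{split}
Let $I$ be admissible.
\begin{enumerate}
\item[(a)] If $\chi_K\ne0$ is split at $w\in\Omega_0$, then $\chi_K=\chi_{\{0,1\}}$. If $\chi_K\neq0$ is split at $w_i$ with $i\in I'$, then $\chi_K=\chi_{\{0,i\}}$.
\item[(b)] Suppose $|I'|\geq3$, and let $s$ be sufficiently large. For every $\theta\in\Hom(J_I[2^s],E_I[2^s])$ not divisible by $2$, there is $w\in\Omega_1$ such that $\pi_w\theta$ is not split at $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $F_0$ large, and let $u\in F$ be one of the elements in Lemma~\ref{localpts}. It lifts to a point of $H_I$ over $F(\sqrt{d_I(u)})$, so $d_K(u)$ is a square in that field. Hence $d_K(u)$ or $d_{I\setminus K}(u)$ is a square in $F$. Now apply the two parts of Lemma~\ref{localpts}.

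(b) Suppose not. By compactness there is a nonzero map $\theta:T_2J_I\to T_2E_I$ such that all reductions of $\pi_w\theta$ are split at $w$, for all $w\in\Omega_1$. Let $\rho\in\{1,2\}$ be the rank of $\theta$. The maps $\pi_w\theta$ lie in a saturated sublattice $N\subseteq\Hom(T_2J_I,\ZZ_2)$ of rank $\rho$.

The kernels of the $\pi_{w_i}$ are distinct, so $\pi_{w_i}\theta=0$ for at most $2-\rho$ indices $i\in I'$. For every other $i\in I'$, write $\pi_{w_i}\theta=2^a\chi$ with $\chi\in N$ primitive. Then $\chi\bmod2$ is split at $w_i$, so it equals $\chi_{\{0,i\}}$ by (a). The characters $\chi_{\{0,i\}}$ for $i\in I'$ are linearly independent. Hence $|I'|-(2-\rho)\leq\rho$, a contradiction.
\end{proof}

Fix $s\geq1$ such that (b) holds for all admissible $I$ with $|I'|\geq3$. Enlarge $k_0$ so that all $J_I[2^{s+1}]$ and $E_m[2^{s+1}]$ are rational over it.

\section{Simultaneous Descent}\label{sec:descent}

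Let $k/k_0$ be a finite extension; it is totally complex. Let $S$ be a finite set of finite places of $k$, containing those above $2$ and those of bad reduction for the $E_m$ and the $J_I$. We take $S$ large enough that $\cO_S$ is a principal ideal domain, that the $\lambda_j$ lie in $\cO_S$, and that their differences are units of $\cO_S$. Put
\[V_v=k_v^\times/k_v^{\times2},\qquad V=\bigoplus_{v\in S}V_v.\]
We write these groups and the Hilbert symbols $(\ ,\ )_v$ additively. The sum $\langle\ ,\ \rangle$ of the symbols over $S$ is a nondegenerate form on $V$. It is alternating because $-1$ is a square.

For $d\in k^\times$, let $R(d)\subseteq k^\times/k^{\times2}$ be the group of classes $x$ such that for every finite $v\notin S$:
\begin{itemize}
\item if $v(d)$ is even, then $v(x)$ is even;
\item if $v(d)$ is odd, then $(x,d)_v=0$; that is, $x\in\{0,d\}$ in $V_v$.
\end{itemize}
These groups govern the Selmer groups of the twists by $d$. We will show that the groups $R(d_I(u))$ can be prescribed independently of each other.

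Fix $u_v\in k_v\setminus\{\lambda_j\}$ for each $v\in S$. Let $c_K\in V$ be the class of $(d_K(u_v))_v$, and put $G_I=\{c_K:K\subseteq I\text{ even}\}$. This subspace is isotropic, since the difference of $u_v-\lambda_i$ and $u_v-\lambda_j$ is a square.

\begin{prop}\label{prescribe}
Assume that $S$ is sufficiently large, and that $c_K\neq0$ for all nonempty even $K\subseteq\cN$. For each admissible $I$, let $\Lambda_I\subseteq V$ be a Lagrangian subspace containing $G_I$. Then there are infinitely many $u\in k$, as close as we like to $u_v$ for all $v\in S$, such that $R(d_I(u))\to V$ is an isomorphism onto $\Lambda_I$ for every admissible $I$.
\end{prop}

The analytic input is the following theorem of Kai~\cite[Proposition 13.2]{kai}; compare~\cite[\S2]{zywina}. A linear change of variables reduces it to the case of forms $a-e_jb$ stated there.

\begin{thm}[Kai]\label{kai}
Let $\ell_1,\ldots,\ell_n$ be pairwise non-proportional linear forms in two variables over a number field $k$. For every sufficiently large finite set $T$ of finite places, every nonempty open subset of $\prod_{v\in T}k_v^2$ contains a pair $(a,b)\in\cO_T^2$ for which the $\ell_j(a,b)$ generate distinct prime ideals of $\cO_T$.
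\end{thm}

Let $U=\cO_S^\times/\cO_S^{\times2}$. It injects into $V$ by class field theory. It is Lagrangian by Hilbert reciprocity and the unit theorem. Fix a complementary Lagrangian $U'$. The next lemma uses a device similar to Valiant's way of writing a polynomial as a determinant~\cite{valiant}.

\begin{lem}\label{matrix}
For each admissible $I$, let $\Lambda_I^0\subseteq V$ be a Lagrangian. There are a finite set $\cQ=\bigsqcup_{j\in\{0\}\cup B}\cQ_j$, vectors $z_q\in U'$ for $q\in\cQ$, and a symmetric matrix $(e_{qq'})$ over $\FF_2$ with the following property. For each admissible $I$, let $\cQ_I$ be the union of the $\cQ_j$ with $j\in I$. Then $(x_0,y)\mapsto x_0+\sum y_qz_q$ is an isomorphism onto $\Lambda^0_I$ from the space of $(x_0,y)\in U\oplus\FF_2^{\cQ_I}$ satisfying
\begin{equation}\label{system}
\langle x_0,z_q\rangle+\sum_{q'\in\cQ_I}e_{qq'}y_{q'}=0\qquad\text{for all }q\in\cQ_I.
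\end{equation}
\end{lem}

\begin{proof}
Let $n=\dim U'$. Let $\cQ_0$ have $2n$ elements, with the first $n$ vectors $z_q$ forming a basis of $U'$ and the others zero.

We first find, for each $I$ separately, a symmetric matrix $D_I$ on $\cQ_0$ that produces $\Lambda^0_I$. Let $Y$ be the projection of $\Lambda_I^0$ to $U'$. There is a symmetric bilinear form $\beta$ on $U'$ such that
\[\Lambda_I^0=\{x_0+y:\ x_0\in U,\ y\in Y,\ \langle x_0,\cdot\rangle=\beta(y,\cdot)\text{ on }Y\}.\]
Let $f_1,\ldots,f_c$ be independent linear forms on $U'$ cutting out $Y$. Use $\beta$ on the first $n$ indices. Let the next $c$ rows be $f_1,\ldots,f_c$, supported on the first $n$ columns, and use the identity matrix on the last $n-c$ indices. The resulting symmetric matrix $D_I$ has the required property.

Symmetric matrices over $\FF_2$ are spanned by those of the form $ff^{\mathsf T}$. Functions on the nonempty subsets of $B$ are spanned by the indicators of the conditions ``contains $K$'', for nonempty $K\subseteq B$. So $I\mapsto D_I$ is a sum of terms $1_{K\subseteq I}\,ff^{\mathsf T}$.

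Put $e=0$ on $\cQ_0\times\cQ_0$. For each term, with $K=\{j_1,\ldots,j_t\}$, add two new indices $a_\nu,b_\nu$ to $\cQ_{j_\nu}$, both with $z=0$. Set the entries at $(a_\nu,b_\nu)$, $(b_\nu,a_{\nu+1})$ and $(b_t,b_t)$ equal to $1$, and let the row of $a_1$ be $f$ on the columns in $\cQ_0$. Complete the matrix symmetrically, with all other entries zero. The new equations are
\[y_{b_\nu}=y_{b_{\nu-1}},\qquad y_{a_\nu}=y_{a_{\nu+1}}\qquad(j_\nu\in I).\]
Here $y_{b_0}$ means $f\cdot y|_{\cQ_0}$, $y_{a_{t+1}}$ means $y_{b_t}$, and unknowns outside $\cQ_I$ are zero. These equations determine the new unknowns uniquely, and give $y_{a_1}=1_{K\subseteq I}\,f\cdot y|_{\cQ_0}$. Substituting into the equations indexed by $\cQ_0$ yields the system with matrix $D_I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prescribe}]
Write $\Lambda_I=G_I\oplus\Lambda'$. Let $\Lambda_I^0$ be the preimage of a Lagrangian complement to $G_I$ in $\Lambda'^\perp/\Lambda'$. Then
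\begin{equation}\label{decomp}
\Lambda_I=G_I\oplus(\Lambda_I^0\cap G_I^\perp).
\end{equation}
Apply Lemma~\ref{matrix} to the $\Lambda_I^0$. Adjoin one more index $*$, with $z_*=0$ and $e_{*q}=0$.

By Dirichlet's theorem for ray classes, we can realize the indices $q\in\cQ\cup\{*\}$, one at a time, as distinct prime ideals $\pi_q\cO_S$. We require that $\pi_q$ have class $z_q$ in $V$, and that $(\pi_q,\pi_{q'})_{q'}=e_{qq'}$ for every earlier $q'$. Since $U'$ is isotropic, reciprocity gives
\[(\pi_{q'},\pi_q)_q=e_{qq'}\quad(q\neq q'),\qquad (x_0,\pi_q)_q=\langle x_0,z_q\rangle\quad(x_0\in U).\]

Let $\ell_j=a-\lambda_jb$ for $j\neq\infty$, let $\ell_\infty=b$, and write $\ell_K=\prod_{j\in K}\ell_j$. Apply Theorem~\ref{kai} with $T=S\cup\cQ\cup\{*\}$ and the following open conditions:
\begin{itemize}
\item at $v\in S$, the pair $(a,b)$ is close to $(u_v,1)$;
\item at $q\in\cQ_j$, $b$ is close to $1$ and $\ell_j$ is a uniformizer with $(\pi_q,\ell_j)_q=e_{qq}$;
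\item at $*$, $b$ is a nonsquare unit and $a/b$ is close to $\pi_*$.
\end{itemize}
We may exclude any finite set of values of $u=a/b$. Let $p_j\notin T$ be the prime generated by $\ell_j$. For even $K$ we have $\ell_K\equiv d_K(u)$ modulo squares. Fix an admissible $I$, and put $d=\ell_I$.

At a prime outside $S$ dividing one $\ell_j$, all the other $\ell_i$ are units in a single square class, because the differences of the $\lambda_j$ are squares. It follows that $\ell_K\in R(d)$ for all even $K\subseteq I$. This common class is trivial at the primes of $\cQ$. It is nontrivial at $*$, where $d$ has the class of $\pi_*$.

Every element of $R(d)$ can be written uniquely as
\[x=x_0\,\pi_*^{y_*}\,\ell_K\prod_{q\in\cQ_I}\pi_q^{y_q},\qquad x_0\in U,\quad K\subseteq I.\]
Modulo the elements just found, we may assume that $K$ is $\emptyset$ or $\{\infty\}$. The condition at $*$ then says exactly that $K=\emptyset$. The conditions at the primes of $\cQ_I$ are the equations \eqref{system}.

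Assume these hold, and let $j\in I$. Then $(x,\ell_j)_q=0$ for all $q\in\cQ$, and $(x,\ell_j)_*=y_*$. Reciprocity gives
\[(x,d)_{p_j}=(x,\ell_j)_{p_j}=\langle x,\ell_j\rangle+y_*.\]
The class of $\ell_\infty$ in $V$ is zero, and the classes of the $\ell_j$ with $j\in I$ span $G_I$. So the conditions at the $p_j$ say that $y_*=0$ and $x\perp G_I$. Thus $R(d)$ is the direct sum of $\{\ell_K:K\subseteq I\text{ even}\}$ and a space mapping isomorphically to $\Lambda^0_I\cap G_I^\perp$. The result follows from \eqref{decomp}.
\end{proof}

We also need a way to choose good Lagrangians. Let $M=\FF_2^2$, with its nonzero alternating form and a basis $m_1,m_2$. The product pairing on $V\otimes M$ is the polar form of the quadratic form
\[Q(x\otimes m_1+y\otimes m_2)=\langle x,y\rangle.\]
Let $W\subseteq V\otimes M$ be a subspace of dimension $\dim V$ on which $Q$ vanishes. For a subspace $N\subseteq V$ and a line $\mu\subseteq M$, put
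\[X(N)=W\cap(N\otimes M),\qquad W_\mu=\{x\in V:x\otimes\mu\subseteq W\}.\]

\begin{lem}\label{lagr}
The parity of $\dim X(\Lambda)$ is the same for all Lagrangians $\Lambda\subseteq V$. If $G\subseteq V$ is isotropic and $\dim W_\mu+2\dim G\leq\frac12\dim V$ for all three lines $\mu$, then some Lagrangian $\Lambda\supseteq G$ has $\dim X(\Lambda)\leq\dim X(G)+1$.
\end{lem}

\begin{proof}
Any two of the spaces $\Lambda\otimes M$ meet in even codimension. They therefore lie in the same one of the two families of maximal subspaces on which $Q$ vanishes. This proves the first claim.

For the second, replace $V$ by $G^\perp/G$, and replace $W$ by the image of $X(G^\perp)$. This replaces $X(\Lambda)$ by $X(\Lambda)/X(G)$, and it increases $\dim W_\mu$ by at most $\dim G$. So we may assume that $G=0$.

Choose $\Lambda$ minimizing $\dim X(\Lambda)$, write $X=X(\Lambda)$, and suppose $\dim X\geq2$. Each $z\in V$ gives a map $f_z=\langle z,\cdot\rangle\otimes1:X\to M$. For $z\notin\Lambda$, put $\Lambda_z=(\Lambda\cap z^\perp)+\FF_2z$. The $z$-component of an element of $X(\Lambda_z)$ is orthogonal to $f_z(X)$, because $W$ is isotropic. The elements with zero $z$-component form $\ker f_z$. Hence
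\[\dim X(\Lambda_z)\leq\dim X+2-2\rank f_z.\]
By minimality, every $f_z$ has rank at most $1$. In a linear space of such maps, two nonzero maps with different kernels have the same image. The $f_z$ have no common kernel, so they all have image in one line $\mu$. Thus $X=X_0\otimes\mu$, where $X_0=\Lambda\cap W_\mu$.

The subspaces $\Lambda+W_\mu$ and $X_0^\perp$ are proper, so we can choose $z$ outside both. Then $f_z$ has rank $1$, so $\Lambda_z$ is also a minimizer. As above, $X(\Lambda_z)\subseteq V\otimes\mu'$ for some line $\mu'$. But $\Lambda_z\cap W_\mu=X_0\cap z^\perp$ is nonzero, so $\mu'=\mu$. Therefore $\dim X(\Lambda_z)=\dim X-1$, a contradiction.
\end{proof}

\section{Computing the Ranks}\label{sec:ranks}

Write $E^d$ for the quadratic twist of $E$ by $d$. Theorem~\ref{main} will follow from this result.

\begin{prop}\label{ranks}
There are a finite extension $k/k_0$ and $u\in k$ with the following properties. For nonempty even $K\subseteq\cN$, the element $d_K(u)$ is not a square. For admissible $I$, the twist $E_I^{d_I(u)}$ has rank $0$ over $k$ if $|I'|\geq3$. If $I'=\{i\}$, it has rank $1$, and the point $(u,\sqrt{d_I(u)})$ of $C_{\lambda_i}$ has infinite order.
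\end{prop}

\subsection{The local data}
A \emph{local point of kind $w$} is a pair $(F,u)$, where $F$ is a finite extension of $\QQ_2$ containing $w(k_0)$ and $u\in F\setminus\{\lambda_j\}$. We make a finite list of local points.
\begin{enumerate}
\item[(i)] Take the point of Lemma~\ref{localpts}(a) for $w_*$, and the point of Lemma~\ref{localpts}(b) for one $w_i$. For each nonempty even $K$, the value $d_K(u)$ is a nonsquare at one of these two points.
\item[(ii)] For each admissible $I$, each $w\in\Omega_1$, and each $\chi:J_I[2^s]\to\ZZ/2^s$ not split at $w$, take a local point of kind $w$ that lifts to $h\in H_I(F)$ with $\chi\circ\kappa(h)\neq0$. We can avoid the Weierstrass points because $\kappa$ is locally constant.
\end{enumerate}
Let $n_0$ be the number of points listed so far, and put $t=n_0+4|\cN|+10$.
\begin{enumerate}
\item[(iii)] For each admissible $I$ and each line $\mu\subseteq E_I[2]$, choose $w\in\Omega_0$ with $\mu_w(E_I)=\mu$. Take the point of Lemma~\ref{localpts}(a), and adjoin $\sqrt{d_I(u)}$ to its field. By that lemma, $I$ is the only admissible set for which $d_I(u)$ is a square in the new field. List this point $t$ or $t+1$ times.
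\end{enumerate}
We choose the multiplicities in (iii) so that the number of entries of the list at which $d_I(u)$ is a square is odd if $|I'|=1$, and even otherwise.

By weak approximation and Krasner's lemma, there is a finite extension $k/k_0$ with $4\mid[k:\QQ]$ that has a separate place $v$ for each entry $(F,u)$, with $k_v\cong F$ over $k_0$. Put $u_v=u$ at that place. Choose a sufficiently large $S$ as in Section~\ref{sec:descent}. At every other $v\in S$, take $u_v$ of large negative odd valuation. Since $d_I$ has odd degree, $d_I(u_v)$ is then a nonsquare for all admissible $I$. By (i), $c_K\ne0$ for all nonempty even $K$.

\subsection{The $2$-Selmer groups}
Fix an admissible $I$. Write $E=E_I$, $M=E[2]$, $G=G_I$ and $d_v=d_I(u_v)$. We identify $H^1(k_v,E^{d_v}[2])$ with $V_v\otimes M$, so that the local Tate pairing is the product pairing. Let $W_v$ be the image of $E^{d_v}(k_v)$ under the Kummer map; it has dimension $\dim V_v$. Let $\mu_v$ be the Tate line at $v\mid2$. Then
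\begin{equation}\label{Wv}
W_v=\begin{cases}
d_v\otimes M&\text{if $v\nmid2$ and $d_v$ is a nonsquare},\\
d_v\otimes M+d_v^\perp\otimes\mu_v&\text{if $v\mid2$ and $d_v$ is a nonsquare},\\
V_v\otimes\mu_v&\text{if $v\mid2$ and $d_v$ is a square}.
\end{cases}
\end{equation}
To see this, note that $E[4]$ is rational, so the $2$-torsion points have the classes $d_v\otimes M$. At $v\mid 2$, the twist is uniformized by $\mathbb G_m$ or by the norm-one torus of $k_v(\sqrt{d_v})$. The points of that torus have the Kummer classes $d_v^\perp\otimes\mu_v$. In each case the space displayed has the right dimension. These cases cover all $v\in S$.

Put $W=\bigoplus_{v\in S}W_v$. By \eqref{Wv}, the form $Q$ vanishes on $W$. The first case of \eqref{Wv} also applies at any place outside $S$ where the twisting element has odd valuation. So if $u$ is given by Proposition~\ref{prescribe} and $d=d_I(u)$, then
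\begin{equation}\label{sel}
\Sel_2(E^d/k)\cong X(\Lambda_I).
\end{equation}
We record three properties of $W$.

\smallskip\noindent\emph{Parity.}
Take $\Lambda=\bigoplus\Lambda_v$, where $\Lambda_v\subseteq V_v$ is a Lagrangian containing $d_v$. The place $v$ contributes $\frac12\dim V_v$ to $\dim X(\Lambda)$, plus $1$ if $d_v$ is a nonsquare. Since $\frac12\dim V=|S|+\frac12[k:\QQ]$, the total is congruent modulo $2$ to the number of $v$ at which $d_v$ is a square. By Lemma~\ref{lagr}, for every Lagrangian $\Lambda$,
\begin{equation}\label{parity}
\dim X(\Lambda)\text{ is odd if and only if }|I'|=1.
\end{equation}

\smallskip\noindent\emph{The size of $W_\mu$.}
Odd places contribute nothing to $\dim W_\mu-\frac12\dim V$. A place $v\mid2$ contributes $\pm\frac12[k_v:\QQ_2]$ if $d_v$ is a nonsquare, and $\pm(\frac12[k_v:\QQ_2]+1)$ if it is a square. The sign is positive exactly when $\mu_v=\mu$. Each of the three lines is the Tate line at between $t$ and $t+1+n_0$ places where $d_v$ is a square. By \eqref{weight},
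\[\dim W_\mu-\tfrac12\dim V\leq[k:\QQ]\bigl(\wt(\mu)-\tfrac12\bigr)+n_0+1-t\leq-4|\cN|-9.\]
Since $\dim G=|I|-1$, Lemma~\ref{lagr} applies to every isotropic subspace of dimension at most $\dim G+2$.

\smallskip\noindent\emph{The size of $X(G)$.}
We claim that
\begin{equation}\label{XG}
2\leq\dim X(G)\leq3.
\end{equation}
The lower bound holds because $c_I\otimes M\subseteq W$. For the upper bound, let $\xi\in X(G)$, and let $c_K$ be its image in $G\otimes(M/\mu)=G$. By \eqref{Wv}, $d_K(u_v)$ is a square at every $v$ where $\mu_v=\mu$ and $d_v$ is a square. By (ii), $\chi_K$ is split at every $w\in\Omega_1$ with $\mu_w(E)=\mu$.

For $\mu=\mu_{w_*}(E)$, these embeddings include $w_*$ and all the $w_i$. Lemma~\ref{split}(a) then gives $c_K\in\{0,c_I\}$. For any other line, it shows that $c_K$ lies in the span of $c_I$ and $c_{\{0,1\}}$. An element of $G\otimes M$ is determined by its images modulo two distinct lines, so \eqref{XG} follows.

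\smallskip
We can now choose $\Lambda_I$ in two of the three cases. If $|I'|=1$, then Lemma~\ref{lagr}, \eqref{parity} and \eqref{XG} give $\Lambda_I\supseteq G$ with $\dim X(\Lambda_I)\leq3$. By \eqref{sel} the rank is at most $1$. If $|I'|\geq3$ and $\dim X(G)=2$, they give $\dim X(\Lambda_I)=2$, and the rank is $0$.

\subsection{A higher descent}\label{sec:higher}
Suppose that $|I'|\geq3$ and $\dim X(G)=3$. Put $\cG=\Hom(J_I[2^s],E[2^s])$. Let $F\supseteq k$ be a field, and let $u\in F$ with $d=d_I(u)\neq0$. The point $(u,\sqrt d)$ defines an element of $J_I^d(F)$. Pushing its Kummer class forward by $\theta\in\cG$ gives
\[\Xi_\theta(u)\in H^1(F,E^d[2^s]).\]
Let $o_\theta(u)$ be the image of this class in $H^1(F,E^d)$. Define a homomorphism
\[o:\cG\to\bigoplus_{v\in S}H^1(k_v,E^{d_v}),\qquad \theta\mapsto(o_\theta(u_v))_v.\]
The $2$-torsion subgroup of the target is $(V\otimes M)/W$.

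Consider a place $v$ coming from an entry of kind $w$ at which $d_v$ is a square. By the Tate uniformization, $\pi_w$ kills the Kummer class of every point of $E(k_v)$. So $o_\theta(u_v)=0$ implies $\pi_w\theta\circ\kappa(h)=0$, where $h$ lies over $u_v$. By Lemma~\ref{split}(b) and (ii), we get $\ker o\subseteq2\cG$. Therefore
\[\dim o(\cG)[2]=\dim o(\cG)/2o(\cG)=\dim\cG/2\cG=2(|I|-2).\]
The image of $G\otimes M$ in $(V\otimes M)/W$ has the smaller dimension $2(|I|-1)-3$. So there is $\theta\in\cG$ such that $\psi=o(\theta)$ is $2$-torsion and lies outside this image. The annihilator of $X(G^\perp)$ is $W+G\otimes M$. Hence the affine space
\[\mathcal Y=\{\xi\in X(G^\perp):\langle\psi,\xi\rangle=1\}\]
is nonempty. Its codimension in $W$ is at most $2\dim G+1$.

Each of the $14$ nonscalar elements $\alpha\in\End(M)$ fails to preserve some line. By (iii), we have $\alpha W_v\not\subseteq W_v$ for at least $t$ places $v$. So the subspace
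\[\{\xi\in W:\alpha\xi\in W+G\otimes M\}\]
has codimension at least $t-2\dim G$ in $W$. Since $t\geq4\dim G+5$, these $14$ subspaces cannot cover $\mathcal Y$. Choose $\xi=x\otimes m_1+y\otimes m_2\in\mathcal Y$ outside all of them.

The space $G'=G+\FF_2x+\FF_2y$ is isotropic, because $Q(\xi)=0$. We have $G'\otimes M=G\otimes M+\End(M)\xi$, and so $X(G')=X(G)+\FF_2\xi$. By Lemma~\ref{lagr} and \eqref{parity}, we can choose $\Lambda_I\supseteq G'$ with
\[\xi\in X(\Lambda_I),\qquad\dim X(\Lambda_I)\leq4.\]

\begin{lem}\label{rankzero}
Let $u\in k$ be given by Proposition~\ref{prescribe}, sufficiently close to the $u_v$, and put $d=d_I(u)$. Then $E^d(k)$ is finite.
\end{lem}

\begin{proof}
We first compute the localizations of $o_\theta(u)$. Kummer classes are locally constant, so at $v\in S$ the localization is $\pm\psi_v=\psi_v$. At a place $v\notin S$ with $v(d)$ even, both twists have good reduction and $\Xi_\theta(u)$ is unramified, so the localization is zero.

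Suppose that $v\notin S$ and $v(d)$ is odd. Then $J_I^d(k_v)/2^s$ is generated by $J_I[2]$. Let $\epsilon$ be the quadratic character of $d$. The Kummer class of a point of $J_I[2]$ is represented by $\sigma\mapsto(\epsilon(\sigma)-1)P$ for some $P\in J_I[2^{s+1}]$, since that group is rational. Choose $P'\in E[2^{s+1}]$ with $2P'=\theta(2P)$. The image of the cocycle under $\theta$ is $\sigma\mapsto(\epsilon(\sigma)-1)P'$, which is a coboundary in $E^d$. So the localization is again zero.

Now suppose that $E^d(k)$ is infinite. By Cassels' theorem~\cite{cassels}, the $2$-primary Tate--Shafarevich group is the sum of a divisible group and a finite group of even $2$-rank. The $2$-Selmer group has dimension at most $4$, and the rational points account for at least $3$. So the finite summand is zero. It follows that $\Sel_{2^s}(E^d/k)\to\Sel_2(E^d/k)$ is surjective.

View $\xi$ as a Selmer class by \eqref{sel}, and lift it to $\eta\in\Sel_{2^s}(E^d/k)$. At each place $v$, the class $\eta$ is the Kummer class of a point $P_v$. The local invariant of $\Xi_\theta(u)\cup\eta$ is the Tate pairing of $P_v$ with $o_\theta(u)$; see~\cite[Chapter I]{milne}. It vanishes outside $S$. The sum of the invariants over $S$ is $\langle\psi,\xi\rangle\neq0$. This contradicts global reciprocity.
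\end{proof}

\begin{proof}[Proof of Proposition~\ref{ranks}]
We have chosen $\Lambda_I$ for every admissible $I$. Apply Proposition~\ref{prescribe} to all of them at once. The upper bounds on the ranks were proved above, and $d_K(u)$ is a nonsquare because $c_K\neq0$. Each $C_{\lambda_i}$ has only finitely many torsion points of degree at most $2$ over $k$, so we may choose $u$ different from all their $x$-coordinates. For $I'=\{i\}$, the point $(u,\sqrt{d_I(u)})$ then has infinite order. Its image under a $k$-isogeny $C_{\lambda_i}\to E_I$ gives a point of infinite order on $E_I^{d_I(u)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k$ and $u$ from Proposition~\ref{ranks}. The elements $\delta_i=u(u-1)(u-\lambda_i)$, for $i\in B$, are independent modulo squares. Let $L$ be generated over $k$ by the $\sqrt{\delta_i\delta_j}$ with $i$ and $j$ in the same block $B_m$. Let $A_m$ be the twist of $E_m$ over $L$ by $\delta_i$, for any $i\in B_m$. Decomposing under the characters of $\Gal(L/k)$ gives
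\[A_m(L)\otimes\QQ\cong\bigoplus_IE_m^{d_I(u)}(k)\otimes\QQ,\]
where $I$ runs over the admissible sets with $|I\cap B_m|$ odd. By Proposition~\ref{ranks}, this space has dimension $r_m$. It is spanned by the images of the points with $x=u$ on the curves $C_{\lambda_i}$, for $i\in B_m$. Hence $A_m(L)\subseteq\Gamma_u(A_m)$ for every $m$, and Proposition~\ref{gamma} shows that all the pairs are clean.
\end{proof}

\begin{rmk}\label{rmk:parity}
The proof needs some twists of $E_m$ to have rank $1$ and others to have rank $0$. If $E_m$ has everywhere good reduction over a totally complex field, all its quadratic twists have the same root number~\cite{DD}. For $r_m\geq3$, the conclusion of Proposition~\ref{ranks} would then contradict the parity conjecture. So we do not expect this construction to treat all $j$-invariants.
\end{rmk}

\section{Infinitely Many Clean Pairs}\label{sec:inf}

The rank $1$ part of Theorem~\ref{fixed} rests on the following source of relations. Its proof uses a decomposition of the diagonal, in the manner of Bloch and Srinivas~\cite{BS}.

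\begin{prop}\label{res}
Let $\mathcal X\to\PP^1$ be a rational elliptic surface over $\Qbar$ of Mordell--Weil rank $1$, and let $\sigma$ be a section of infinite order. For distinct smooth fibers $F$ and $F'$, the symbol $\{\sigma\cap F,\sigma\cap F'\}$ is torsion.
\end{prop}

\begin{proof}
Since $\mathcal X$ is rational, its diagonal is rationally equivalent to
\[\mathrm{pt}\times\mathcal X+\mathcal X\times\mathrm{pt}+\sum_i D_i\times D_i^\vee,\]
where $D_i$ and $D_i^\vee$ are dual bases of $\operatorname{Pic}(\mathcal X)\otimes\QQ$. By~\cite{shioda}, this space is the orthogonal sum of three pieces:
\begin{itemize}
\item the span of the zero section $O$ and $F$;
\item the span of the fiber components not meeting $O$;
\item the span of a class $D$ with $D^2\neq0$ that differs from $\sigma-O$ by fiber components.
\end{itemize}
The basis dual to $O,F$ is $F,\,O-(O^2)F$. So every term of $\sum D_i\times D_i^\vee$ other than $(D\times D)/D^2$ has a factor supported on fibers. Such terms restrict to zero on $F\times F'$. So do the two point terms, and so does the diagonal, which is disjoint from $F\times F'$. Hence $D\times D$ restricts to a torsion class, and this class is the symbol.
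\end{proof}

To compute ranks we use~\cite[Theorem 4.1]{zywina}, which we now state. Consider the $2$-isogenous curves
\[\cE:y^2=x(x^2+ax+b),\qquad\cE':y^2=x(x^2-2ax+a^2-4b)\]
over $k(T)$. Let $\delta$ and $\delta'$ be the descent maps from their groups of rational points to $k(T)^\times/k(T)^{\times2}$. These send $(x,y)$ to $x$, and send $(0,0)$ to $b$ and $a^2-4b$ respectively. Let $\cA$ be the set of places of additive reduction. Let $\cM$ and $\cM'$ be the sets of places where $(\cE,\cE')$ has types $(\mathrm I_{2n},\mathrm I_n)$ and $(\mathrm I_n,\mathrm I_{2n})$ respectively, for some $n\geq1$.

\begin{thm}[Zywina]\label{zyw}
Assume the following.
\begin{enumerate}
\item All bad places have degree $1$, and $\cM$ and $\cM'$ are nonempty.
\item At each place of $\cM\cup\cM'$, either $n$ is odd or the reduction is split.
\item At each place of type $\mathrm I_n^*$, both Tamagawa numbers are $4$.
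\item $\dim\operatorname{im}\delta\geq|\cA|+|\cM|-1$ and $\dim\operatorname{im}\delta'\geq|\cA|+|\cM'|-1$.
\end{enumerate}
Then infinitely many specializations $\cE_t$ with $t\in k$ have rank $2|\cA|+|\cM|+|\cM'|-4$ over $k$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{fixed}]
(a) Write the given curve as $y^2=x(x^2+ax+b)$. An even multiple of a point of infinite order has a nonzero square as its $x$-coordinate, and only finitely many points satisfy $y^2=x^3$. After rescaling, we therefore have a point $(1,e)$ of infinite order with $e\neq0,\pm1$. The given curve is then the fiber at $T=a+2$ of
\begin{equation}\label{fam1}
\cE:y^2=x\bigl((x-1)^2+T(x-1)+e^2\bigr),
\end{equation}
and $(1,e)$ is a section of infinite order. Appendix~\ref{app} shows that this is a rational surface of geometric Mordell--Weil rank $1$, and that Theorem~\ref{zyw} gives infinitely many fibers of rank $1$. By Silverman's specialization theorem~\cite{silspec}, the point $(1,e)$ has infinite order on all but finitely many of them. Proposition~\ref{res} shows that any two of these fibers, including the given curve, form a clean pair.

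(b) Put $f=175(T^2-1)$ and $h=7(16T^2-9)$, and consider
\begin{equation}\label{fam2}
\cE:y^2=x(x-f)(x-h).
\end{equation}
This is the twist by $f$ of $C_\lambda$, where $\lambda=h/f$. It has the points
\[P_1=\bigl(63(T^2-1),\,588\,T(T^2-1)\bigr),\qquad P_2=\bigl(112(T^2-1),\,588(T^2-1)\bigr).\]
Their $x$-coordinates on $C_\lambda$ are $\frac9{25}$ and $\frac{16}{25}$, so both have infinite order. They are independent, because $T\mapsto-T$ negates $P_1$ and fixes $P_2$.

The map $x\mapsto1-x$ gives an isomorphism $C_\lambda\cong C_{1-\lambda}$ over $\Qbar$. Hence both points specialize into $\Gamma_{9/25}(\cE_t)$. Appendix~\ref{app} shows that infinitely many $\cE_t$ have rank $2$. On all but finitely many of these, $P_1$ and $P_2$ remain independent~\cite{silspec}. Proposition~\ref{gamma} shows that any two such fibers form a clean pair.

Both families have nonconstant $j$-invariant, and a $\overline k$-isogeny class contains only finitely many $j$-invariants in $k$. We may therefore pass to an infinite set of pairwise non-isogenous fibers, which in case (a) includes the given curve.
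\end{proof}

\appendix
\section{Computations for Theorem~\ref{fixed}}\label{app}

\emph{The family \eqref{fam1}.} Here $a=T-2$, $b=1+e^2-T$ and $a^2-4b=T^2-4e^2$. The bad places are as follows.
\[\begin{array}{c|ccc}
T&1+e^2&\pm2e&\infty\\\hline
\cE&\mathrm I_2&\mathrm I_1&\mathrm I_2^*\\
\cE'&\mathrm I_1&\mathrm I_2&\mathrm I_1^*
\end{array}\]
The surface is rational, and its geometric rank is $8-1-6=1$ by the Shioda--Tate formula. We have $|\cA|=|\cM|=1$ and $|\cM'|=2$, with $n=1$ at every multiplicative place.

The curve $\cE'$ has the point $P'=(T+2e,\,2(T+2e))$. So $\operatorname{im}\delta'$ contains the independent classes $T+2e$ and $T^2-4e^2$, while $\operatorname{im}\delta$ contains $b$.

At $T=\infty$, the cubics in Tate's algorithm are $X^2(X+1)$ for $\cE$ and $X(X-1)^2$ for $\cE'$, where $X=x/T$. The points $(0,0)\in\cE$ and $P'\in\cE'$ reduce to the double roots. Each therefore meets one of the two simple components farthest from the identity component, and both Tamagawa numbers are $4$. Theorem~\ref{zyw} gives rank $2+1+2-4=1$.

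\smallskip
\emph{The family \eqref{fam2}.} Here $b=fh$ and $a^2-4b=(f-h)^2$, with $f-h=7(9T^2-16)$. There is good reduction at $\infty$, and $\cA$ is empty. We have $\cM=\{\pm1,\pm\frac34\}$, with $n=1$. We have $\cM'=\{\pm\frac43\}$, where the reduction is split because $f(\pm\frac43)=(\frac{35}3)^2$.

The points $(f,0)$, $(h,0)$ and
\[\bigl(175(T-1)(4T-3),\ 1225(T-1)(4T-3)(3T-4)\bigr)\]
of $\cE$ have independent images under $\delta$. Since $16f-25h=-35^2$, the point $(-9(f-h),\,210(f-h))$ lies on $\cE'$, and its image under $\delta'$ is nontrivial. Theorem~\ref{zyw} gives rank $4+2-4=2$.

\end{document}
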